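\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Hb}{\overline{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Kazhdan groups can have \\ totally disconnected Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Stallings' splitting theorem has no analogue for the Morse boundary. Every non-cyclic torsion-free hyperbolic group has a quotient whose Morse boundary is infinite and totally disconnected, so such a boundary is compatible with property (T). We also give a finitely presented group with disconnected Morse boundary, no finite index subgroup of which splits. None of these Kazhdan or finitely presented examples is even virtually Morse accessible, in contrast with recent results of Cordes--Karrer--Ruane on Coxeter groups.
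\end{abstract}

\section{Introduction}

The Gromov boundary of a hyperbolic group tells us whether the group can be taken apart. By Stallings' theorem \cite{stallings}, the boundary is disconnected exactly when the group splits over a finite subgroup. By Dunwoody's theorem \cite{dunwoody}, finitely many such splittings leave only pieces whose boundaries are connected or empty.

The Morse boundary of Charney--Sultan \cite{CS} and Cordes \cite{cordes} is a quasi-isometry invariant that extends the Gromov boundary to all finitely generated groups. For this boundary, the role of finite subgroups is played by subgroups with \emph{empty relative Morse boundary}, meaning that no Morse ray stays within bounded distance of them. Fioravanti and Karrer \cite{FK} proved that if a group splits over undistorted subgroups of this kind, then every non-trivial component of its Morse boundary is carried by a vertex group. Splittings account in this way for the totally disconnected Morse boundaries of right-angled Artin groups and graph manifold groups \cite{CCS}, and of many right-angled Coxeter groups \cite{karrer}.

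In the other direction, Karrer, Miraftab, and Zbinden \cite{KMZ} began to investigate which groups are \emph{Morse accessible}, that is, can be cut by finitely many such splittings into pieces with connected or empty relative Morse boundary. Building on work of Cordes and Levcovitz \cite{CL}, Cordes, Karrer, and Ruane \cite{CKR} proved that a large class of Coxeter groups, including all right-angled ones, is Morse accessible. A general theory would have to start from a counterpart of Stallings' theorem: must a finitely generated group with disconnected Morse boundary split? The boundary does not change on passing to a finite index subgroup, so one should allow virtual splittings, and one might even settle for a codimension-one subgroup. To our knowledge, these forms of the question have remained open. We answer them in the negative.

\begin{main}
There is a finitely generated torsion-free group with Kazhdan's property (T) whose Morse boundary is infinite and totally disconnected. No finite index subgroup of this group splits, has a codimension-one subgroup, or is Morse accessible.
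\end{main}

We will prove more generally that every non-cyclic torsion-free hyperbolic group has a torsion-free quotient with infinite, totally disconnected Morse boundary (Theorem \ref{thm:quotient}). Our Kazhdan examples are infinitely presented, and we do not know whether a finitely presented one exists. However, the question about virtual splittings also has a negative answer for finitely presented groups (Theorem \ref{thm:fp}).

The proof starts from a simple observation. Fix a non-trivial element $g$ of a torsion-free hyperbolic group $H$. A connected subset of $\partial H$ with more than one point has enough room to steer a ray away from every translate of the axis of $g$ (Lemma \ref{lem:connected}). We add relators that run along \emph{all} long geodesic segments avoiding these translates. Rays containing such a segment then have poor Morse gauges, while the axis of $g$ is hardly affected. The new relators may create new connected sets, so we repeat the process and pass to a limit.

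Iterated small cancellation over hyperbolic groups is due to Olshanskii \cite{olshanskii}. We use it in the form given by Olshanskii, Osin, and Sapir \cite{OOS}, and it is essential for us that their small cancellation ratio is the same for all hyperbolic groups. Morse geodesics in limits of this kind were studied by Fink \cite{fink}, and the principle that the Morse property is governed by overlaps with relators appears in \cite{ACGH}. The steering argument is modeled on Schmidt's construction of badly approximable numbers \cite{schmidt}. To show that $g$ stays Morse, we use a local variant of the counting quasimorphisms of \cite{EF}.

Section \ref{sec:background} recalls the Morse boundary and the small cancellation theorem. Section \ref{sec:prelim} contains a criterion for an element to be Morse and the observation about connected sets. In Section \ref{sec:main} we analyze a single quotient (Proposition \ref{prop:step}) and then the limit group. In Section \ref{sec:applications} we deduce the Main Theorem and construct the finitely presented example.

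\section{Background and definitions}\label{sec:background}

\subsection{Coarse geometry}

We identify a group with its Cayley graph for a finite generating set $S$, and we generate its quotients by the image of $S$. Paths are edge paths, and we identify paths starting at $1$ with their labels. We write $|\cdot|$ for the length of a word, path, or group element, $\cN_a(Y)$ for the closed $a$--neighborhood of $Y$, and $\equiv$ for letter-by-letter equality of words.

We use the following properties of $\delta$--hyperbolic spaces without comment (see \cite{BH}, Chapter III.H).
\begin{itemize}
\item Quasi-geodesics lie uniformly close to geodesics. For $k>8\delta$, a $k$--local geodesic is a uniform quasi-geodesic, with multiplicative constant tending to $1$ as $k\to\infty$.
\item Suppose the Gromov products at the breaks of a broken geodesic are at most $a$, and its pieces are long compared with $a$ and $\delta$. Then it lies close to a geodesic and loses a bounded amount of length at each break, with bounds depending only on $a$ and $\delta$.
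\item A geodesic lying close to one side of a geodesic triangle is the union of two subsegments, lying close to the other two sides respectively.
\end{itemize}
The Gromov boundary $\partial H$ of a hyperbolic group carries a visual metric $d_v$, for which $d_v(\xi,\eta)$ is comparable to $b^{-(\xi|\eta)}$ for some $b>1$. Here $(\xi|\eta)$ is the Gromov product at $1$.

\subsection{Morse boundary}

Let $N\colon[1,\infty)\times[0,\infty)\to[0,\infty)$ be a function, called a \emph{gauge}. A quasi-geodesic $\alpha$ is \emph{$N$--Morse} if every $(\lambda,c)$--quasi-geodesic from $\alpha(s)$ to $\alpha(t)$ lies in the $N(\lambda,c)$--neighborhood of $\alpha[s,t]$. A quasi-geodesic is Morse for some gauge as soon as this holds with $\alpha$ in place of $\alpha[s,t]$.

For a finitely generated group $G$, let $\cM_N$ be the space of $N$--Morse geodesic rays from $1$, with the topology of pointwise convergence. The \emph{Morse boundary} $\partial_MG$ is the set of Morse rays from $1$ modulo finite Hausdorff distance. We give it the usual direct limit topology, in which a set is open if and only if its preimage in every $\cM_N$ is open. Quasi-isometries induce homeomorphisms of Morse boundaries \cite{cordes}. An element $g$ is \emph{Morse} if $i\mapsto g^i$ is a Morse quasi-geodesic, and in that case it determines two distinct points $g^{\pm\infty}\in\partial_MG$.

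\subsection{Small cancellation over hyperbolic groups}

Let $H$ be a $\delta$--hyperbolic group, where $\delta\geq1$. Let $\cR$ be a finite set of words closed under inverses and cyclic shifts. A prefix $U$ of $R\in\cR$ is an \emph{$\varepsilon$--piece} if there are a prefix $U'$ of some $R'\in\cR$ and words $y,z$ of length at most $\varepsilon$ such that $U'=yUz$ and $R'\neq yRy^{-1}$ in $H$. The set $\cR$ satisfies $C(\varepsilon,\mu,\rho)$ if every $R\in\cR$ is geodesic in $H$, has length at least $\rho$, and has only $\varepsilon$--pieces of length less than $\mu|R|$.

We need the case $\mu=1/100$ of the basic lemma of this theory, for diagrams bounded by a single geodesic word. The number $0.77$ below is $1-23\mu$.

\begin{theorem}[\cite{OOS}, Section 4]\label{thm:sc}
Let $\varepsilon=2\delta$, and let $\rho$ be sufficiently large in terms of $\delta$. Suppose $\cR$ satisfies $C(\varepsilon,1/100,\rho)$, and let $K$ be its normal closure in $H$.
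\begin{enumerate}[(1)]
\item The group $H/K$ is hyperbolic, with constant at most a universal multiple of $\max_{R\in\cR}|R|$.
\item Every geodesic word representing a non-trivial element of $K$ has a subword equal in $H$ to $yVz$, where $|y|,|z|\leq\varepsilon$ and $V$ is a prefix of some $R\in\cR$ with $|V|>0.77|R|$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Testing the Morse property}

Call a path \emph{$\lambda$--efficient} if each subpath between vertices $u$ and $v$ has length at most $\lambda\, d(u,v)$. Such a path is a $(\lambda,2)$--quasi-geodesic. The next lemma lets us move its endpoints without introducing an additive error. It is a form of \cite[Lemma 3.4]{MR}, which follows \cite[Lemma 2.2]{cordes}.

\begin{lemma}\label{lem:concat}
Let $\beta$ be $\lambda$--efficient, and let $x'$ be a vertex of $\beta$ closest to a vertex $x$. A geodesic from $x$ to $x'$, followed by a subpath of $\beta$ starting at $x'$, is $(2\lambda+1)$--efficient.
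\end{lemma}

\begin{proof}
If $u$ is on the geodesic and $v$ is on $\beta$, then $d(u,x')\leq d(u,v)$, and hence $d(x',v)\leq2d(u,v)$.
\end{proof}

We will recognize Morse elements with the following variant of a criterion of Dru\c tu, Mozes, and Sapir \cite{DMS}.

\begin{lemma}\label{lem:criterion}
Let $g\in G$ be such that $i\mapsto g^i$ is a quasi-geodesic. Suppose that for every $M\geq1$ and all sufficiently large $T$, every path of length at most $MT$ from $g^i$ to $g^j$ passes within $T/M$ of $g^t$ for all $t$ between $i$ and $j$. Then $g$ is Morse.
\end{lemma}

\begin{proof}
Let $\beta$ be a quasi-geodesic with endpoints in $\langle g\rangle$. After moving it a bounded amount, we may assume that it is an edge path whose subpath between any vertices $u,v$ has length at most $\lambda d(u,v)+c$, where $\lambda$ is a positive integer. Let $z$ be a vertex of $\beta$ at maximal distance $T$ from $\langle g\rangle$. We will bound $T$ in terms of $\lambda$ and $c$.

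Follow $\beta$ from $z$ in each direction for length $10\lambda T$, stopping early if we reach an endpoint. Join the resulting points $u,v$ to closest points $g^i,g^j$ of $\langle g\rangle$ by geodesics. This gives a path of length at most $MT$, where $M=30\lambda$, and $z$ divides it into two halves. If $T$ is large, every power of $g$ between $g^i$ and $g^j$ is within $T/M$ of one of the halves. Hence there are points $z_1$ and $z_2$, one on each half and both within $T/M$ of $\langle g\rangle$, with
\[d(z_1,z_2)\leq 2T/M+|g|.\]

Suppose both lie on $\beta$. Each is at distance at least $T/2$ from $z$, so $T\leq\lambda(2T/M+|g|)+c$, which bounds $T$. Otherwise we may assume that $z_1$ lies on a non-degenerate connecting geodesic ending at $u$. Let $v'=z_2$ if $z_2$ is on $\beta$, and $v'=v$ if not. The subpath of $\beta$ from $u$ to $v'$ has length at least $10\lambda T$, while $d(u,v')\leq3T+|g|$. This again bounds $T$.
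\end{proof}

\subsection{Connected sets contain rays with short runs}\label{sec:runs}

In this subsection $H$ is a torsion-free hyperbolic group and $g\neq1$. Let $E=\langle e\rangle$ be the maximal cyclic subgroup containing $g$, where $g$ is a positive power of $e$. Then $E$ is malnormal and lies at finite Hausdorff distance from a geodesic line. By a \emph{coset} we always mean a left coset of $E$. Fix a constant $\theta$ for which the following standard facts hold.
\begin{enumerate}[(R1)]
\item A geodesic with endpoints on a coset $Y$ lies in $\cN_\theta(Y)$. A geodesic of length $T$ in $\cN_a(Y)$ has a subsegment of length at least $T-2a-2\theta$ in $\cN_\theta(Y)$.
\item For distinct cosets $Y,Y'$, the diameter of $\cN_a(Y)\cap\cN_a(Y')$ is bounded in terms of $a$.
\item For $u\in H$, let $e^{\nu(u)}$ be a closest point of $E$ to $u$. If $|\nu(u)-\nu(v)|>\theta$, then every geodesic from $u$ to $v$ passes within $\theta$ of $e^q$ for all $q$ between $\nu(u)$ and $\nu(v)$.
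\end{enumerate}
A \emph{run} of a geodesic is a subsegment contained in the $\theta$--neighborhood of a coset.

\begin{lemma}\label{lem:connected}
There is a constant $\kappa$ with the following property. Let $C\subseteq\partial H$ be connected with more than one point, and let $\ell\geq1$ be an integer. Then there is $\xi\in C$ such that every geodesic ray from $1$ to $\xi$ has a subsegment of length $\ell$ with no run longer than $\kappa$.
\end{lemma}

\begin{proof}
Since $C$ is connected, there is an integer $t_0$ such that for all $\xi\in C$ and $t\geq t_0$, some $\eta\in C$ satisfies $d_v(\xi,\eta)=b^{-t}$. Choose $c$, depending only on $H$, so that rays from $1$ to $\xi$ and $\eta$ are $c$--close on $[0,t]$ whenever $d_v(\xi,\eta)\leq b^{-t}$. Let $L$ be a large integer depending only on $H$, $g$, and $c$, and put $t_j=t_0+2jL$. Call a ray $\alpha$ \emph{$j$--good} if $\alpha[t_j-L,t_j+L]$ lies in the $(\theta+c)$--neighborhood of no coset.

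Starting from any ray $\alpha_0$ from $1$ to a point $\xi_0\in C$, we construct $j$--good rays $\alpha_j$ to points $\xi_j\in C$ for $j\geq 1$. If $\alpha_{j-1}$ is $j$--good, let $\alpha_j=\alpha_{j-1}$. Otherwise $\alpha_{j-1}[t_j-L,t_j+L]\subseteq\cN_{\theta+c}(Y)$ for some coset $Y$, and we let $\alpha_j$ be a ray to a point $\xi_j\in C$ with $d_v(\xi_{j-1},\xi_j)=b^{-t_j}$.

Suppose that in the second case $\alpha_j[t_j-L,t_j+L]\subseteq\cN_{\theta+c}(Y')$ for a coset $Y'$. The two rays are $c$--close on $[t_j-L,t_j]$, so (R2) gives $Y'=Y$. They then travel along $Y$ in the same direction until time $t_j+L$, and so their distance at that time is bounded independently of $L$. But $(\xi_{j-1}|\xi_j)$ equals $t_j$ up to a bounded error, so this distance is $2L$ up to a bounded error. For large $L$ this is a contradiction. Thus $\alpha_j$ is $j$--good.

Take $J>\ell$ and $\xi=\xi_J$. For $j\leq J$ we have
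\[d_v(\xi_j,\xi)\leq\sum_{i>j}b^{-t_i}\leq b^{-(t_j+L)},\]
provided $L$ is large. Any ray $\alpha$ from $1$ to $\xi$ is therefore $c$--close to $\alpha_j$ on $[0,t_j+L]$. So none of the consecutive segments $\alpha[t_j-L,t_j+L]$, $1\leq j\leq J$, is a run. Their union has no run longer than $\kappa=4L$.
\end{proof}

\section{Main Theorems}\label{sec:main}

\subsection{Relators can follow all segments with short runs}\label{sec:step}

We keep the notation of Section \ref{sec:runs} and fix $M\geq1$. We will construct a quotient of $H$ depending on a large integer $\ell$.

\begin{convention}
In this subsection, constants and $O(\cdot)$ terms may depend on $H$, $S$, $g$, and $M$, but not on $\ell$. We always assume that $\ell$ is large compared with all constants.
\end{convention}

Let $X$ be the set of elements represented by a geodesic word of length $\ell$ with no run longer than $\kappa$, and fix such a word for each $x\in X$. By (R1), $X$ is disjoint from $E$. Let $X_0\subseteq X$ contain exactly one element of each double coset $ExE$ that meets $X$. For a large constant $n$, to be fixed in the next proof, and for $x\in X_0$, put
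\[w_x=x\,e^{n}\,x\,e^{2n}\cdots x\,e^{1000n}.\]
Let $\Lambda_x$ be the $w_x$--periodic broken geodesic through $1$ given by this product. We call its pieces \emph{$x$--sides} and \emph{markers}, and we say that a marker representing $e^{in}$ has \emph{index} $i$.

Let $R_x$ be a shortest word representing a conjugate of $w_x$, and let $A_x$ be a bi-infinite path labeled $\cdots R_xR_x\cdots$ which $w_x$ shifts by one period. Let $\cR$ consist of all cyclic shifts of the words $R_x^{\pm1}$. These words are geodesic. A \emph{relator path} is a path labeled by a subword of a word in $\cR$.

\begin{lemma}\label{lem:relators}
The constant $n$ can be chosen so that the following hold for all $x,x'\in X_0$.
\begin{enumerate}[(1)]
\item We have $|R_x|=1000\ell+O(1)$, the Hausdorff distance from $A_x$ to $\Lambda_x$ is $O(1)$, and every run of a relator path has length $O(1)$.
\item Let $a$ be a constant and $h\in H$. If a subpath of $A_x$ of length $4\ell$ lies in $\cN_a(hA_{x'})$, then $x'=x$ and $h\in\langle w_x\rangle$.
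\item The set $\cR$ satisfies the hypothesis of Theorem \ref{thm:sc}.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $c$ denotes various constants that are also independent of $n$.

(1) Every marker lies in the $\theta$--neighborhood of the coset containing its endpoints, and $x$--sides have no run longer than $\kappa$. By (R1), the Gromov products at the breaks of $\Lambda_x$ are at most $c$. So for large $n$, the path $\Lambda_x$ is within Hausdorff distance $c$ of a geodesic line $\gamma_x$, and $w_x$ has translation length $1000\ell+O(1)$. This gives the length of $R_x$. As $A_x$ is an $|R_x|$--local geodesic with the same endpoints as $\gamma_x$, it is also within Hausdorff distance $c$ of $\gamma_x$.

Consider a run of $\gamma_x$ along a coset $Y$. It can follow an $x$--side for length at most $c$. By (R2), the same is true for a marker whose endpoints are not in $Y$. For large $n$ it therefore cannot traverse either kind of piece, and we obtain:
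\begin{itemize}
\item[$(*)$] A run of $\gamma_x$ along $Y$ either has length at most $c$ or lies within $c$ of a single marker with endpoints in $Y$.
\end{itemize}
Markers have length $O(1)$, so (1) follows.

(2) By thinness of quadrilaterals, $\gamma_x$ and $h\gamma_{x'}$ have $c$--close subsegments of length $4\ell-O(1)$. The first of these passes two consecutive markers of $\Lambda_x$ at distance at least $\ell/2$ from its ends. Let $i$ and $i+1$ (mod $1000$) be their indices, and let $Y_1$ and $Y_2$ be their cosets.

By (R1) and $(*)$, the path $h\Lambda_{x'}$ also has markers in $Y_1$ and $Y_2$. Applying $(*)$ to both lines shows that corresponding markers have the same length up to an error $c$. Now $|e^q|$ differs from $q\tau$ by at most $c$ for $q\geq0$, where $\tau>0$ is the translation length of $e$. So if $n$ is large, corresponding markers have the same index. We fix such an $n$.

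The two markers of $h\Lambda_{x'}$ are at distance $\ell+O(1)$, so they are consecutive, and the one of index $i$ comes first. Let $u$ and $u'$ be the terminal points of the markers of index $i$ in question on $\Lambda_x$ and $h\Lambda_{x'}$. Then
\[uE=Y_1=u'E\qquad\text{and}\qquad uxE=Y_2=u'x'E.\]
Thus $x'\in ExE$, and so $x'=x$. Moreover $u^{-1}u'\in E\cap xEx^{-1}=\{1\}$. Hence $h$ carries the terminal point of one marker of index $i$ of $\Lambda_x$ to that of another, which means that $h\in\langle w_x\rangle$.

(3) Suppose $U'=yUz$, where $U$ and $U'$ are prefixes of $R,R'\in\cR$, $|y|,|z|\leq\varepsilon$, and $|U|\geq4\ell$. Apply (2) to the $R$--periodic path through $1$ and the $R'$--periodic path through $y^{-1}$. We find that $y^{-1}R'y=R^{\pm1}$ in $H$. The sign is positive because $U$ and $U'$ travel in the same direction. So every $\varepsilon$--piece has length less than $4\ell<|R|/100$.
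\end{proof}

Let $K$ be the normal closure of $\cR$, and let $\Hb=H/K$. We say that a path in $H$ is \emph{$\Hb$--geodesic} if its image in $\Hb$ is geodesic.

\begin{lemma}\label{lem:dehn}\
\begin{enumerate}[(1)]
\item Every non-trivial element of $K$ has length greater than $700\ell$.
\item Every $k\in K$ is a product of at most $|k|/\ell$ elements $uRu^{-1}$, with $R\in\cR$ and $|u|\leq|k|+\varepsilon$.
\item If a geodesic $\sigma$ in $H$ is not $\Hb$--geodesic, then some relator path of length $250\ell$ lies within $O(1)$ of $\sigma$.
\item The group $\Hb$ is torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Theorem \ref{thm:sc}. For (2), write $R\equiv VW$ in that theorem and replace $yVz$ by $yW^{-1}z$. This splits off one conjugate of $R$ and shortens $k$ by at least $0.54|R|-4\varepsilon>\ell$. Now induct.

(3) Let $\sigma'$ be an $\Hb$--geodesic path with the same initial point as $\sigma$ and with the same terminal point in $\Hb$. The terminal points in $H$ are distinct. By Theorem \ref{thm:sc}, a geodesic joining them passes within $O(1)$ of a relator path $V$ coming from some $R\in\cR$, with $|V|>0.77|R|$. Divide $V$ into a subpath $V_1$ within $O(1)$ of $\sigma'$ and a subpath $V_2$ within $O(1)$ of $\sigma$. The endpoints of $V_1$ are at distance at most $|R|-|V_1|$ in $\Hb$. Since $\sigma'$ is $\Hb$--geodesic, we get $|V_1|\leq|R|/2+O(1)$. Hence $|V_2|\geq0.27|R|-O(1)>250\ell$.

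(4) Suppose $z$ is a shortest word representing a non-trivial torsion element of $\Hb$. Then $z$ is shortest in its $H$--conjugacy class, so the $z$--periodic path $P$ through $1$ is a $|z|$--local geodesic in $H$. It is a quasi-geodesic with constants $O(1)$: this is automatic if $z$ is long, and there are only finitely many short $z$, each of infinite order in $H$. Some power of $z$ is a non-trivial element of $K$. So a relator path of length $0.77|R|$, coming from some $R\in\cR$, lies within $O(1)$ of $P$.

If $|z|\geq0.6|R|$, then a cyclic shift of $z$ has a subword of length $0.55|R|+O(1)$ that follows this relator path. In $\Hb$ it can be replaced by a word of length $0.45|R|+O(1)$, contradicting the choice of $z$. If $|z|<0.6|R|$, then the relator path and its $z$--translate stay within $O(1)$ of each other for length $0.17|R|-O(1)>4\ell$. Lemma \ref{lem:relators}(2) then shows that $z$ is conjugate to a power of some $w_x$, so $z$ is trivial in $\Hb$. This is again a contradiction.
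\end{proof}

\begin{definition}\label{def:follow}
Given a constant $r$, a path \emph{follows $\cR$} if its label has a subword equal in $H$ to $yVz$, where $|y|,|z|\leq r$ and $V$ is a subword of a word in $\cR$ with $\ell/2\leq|V|\leq2\ell$.
\end{definition}

\begin{proposition}\label{prop:step}
The constant $r$ can be chosen so that the following hold.
\begin{enumerate}[(1)]
\item Every connected subset of $\partial H$ with more than one point contains a point $\xi$ such that all geodesic rays from $1$ to $\xi$ follow $\cR$.
\item If $\alpha$ and $\alpha'$ are geodesic rays from $1$ in $H$ that do not follow $\cR$, then $d_{\Hb}(\alpha(t),\alpha'(t'))=d_H(\alpha(t),\alpha'(t'))$ for all integers $t,t'\geq0$.
\item Each power of $g$ has the same length in $\Hb$ as in $H$.
\item If $T\geq\ell/M$, then every path in $\Hb$ of length at most $MT$ from $g^i$ to $g^j$ passes within $T/M$ of $g^t$ for all $t$ between $i$ and $j$.
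\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\textbf{Proof of (1):} By Lemma \ref{lem:connected}, it suffices to show that a word representing some $x\in X$ follows $\cR$. Write $x=e^px_0e^q$ with $x_0\in X_0$, and consider the geodesic quadrilateral expressing this equation. The side representing $e^p$ lies within $2\delta$ of the other three. It follows the sides representing $x$ and $x_0$ for length $O(1)$, since they have short runs. It follows the remaining side for length $O(1)$ by (R2). So $p$, and likewise $q$, is $O(1)$. By Lemma \ref{lem:relators}(1), the endpoints of an $x_0$--side are within $O(1)$ of those of a relator path of length $\ell+O(1)$. This proves (1) for any sufficiently large constant $r$.

\medskip
\noindent\textbf{Proof of (2):} If the distances differ, Lemma \ref{lem:dehn}(3) gives a relator path of length $250\ell$ within $O(1)$ of a geodesic from $\alpha(t)$ to $\alpha'(t')$. A subpath of length $\ell$ then lies within $O(1)$ of one of the two rays. If $r$ is a sufficiently large constant, that ray follows $\cR$. We now fix $r$.

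\medskip
\noindent\textbf{Proof of (3):} A geodesic between powers of $g$ lies in $\cN_\theta(E)$, and relator paths have runs of length $O(1)$. By (R1) and Lemma \ref{lem:dehn}(3), such a geodesic is $\Hb$--geodesic.

\medskip
\noindent\textbf{Proof of (4):} After translating, assume that $i\leq t=0\leq j$. Let $\beta$ be the given path, and let $\gamma$ be a geodesic in $H$ from $g^i$ to $g^j$. Then $\gamma$ is $\Hb$--geodesic and passes within $O(1)$ of $1$.

By Theorem \ref{thm:sc}(1), the group $\Hb$ is $c_0\ell$--hyperbolic for a constant $c_0$. Apply \cite[III.H.1.6]{BH} to the metric of $\Hb$ divided by $c_0\ell$. For $MT\geq c_0\ell$, it gives
\[d_{\Hb}(1,\beta)\leq c_0\ell\left(1+\log_2\frac{MT}{c_0\ell}\right)+O(1).\]
This is less than $T/M$ once $T/\ell$ exceeds a constant. So we may assume that $T=O(\ell)$. Suppose for a contradiction that $d_{\Hb}(1,\beta)>T/M$. Then $d_{\Hb}(1,\beta)>10s$, where $s=\ell/(10M^2)$.

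We will count how far a path advances along $E$ near $1$, in a way that is invariant under $K$. Let $B$ be the ball of radius $s$ about $1$ in $H$. Let $q$ be the largest integer such that $|e^p|\leq s-\theta$ whenever $|p|\leq q$, and note that $q\to\infty$ as $\ell\to\infty$. Let $f\colon H\to[-q,q]$ be the truncation of the function $\nu$ from (R3). For $k\in K$ and a geodesic $\sigma$ in $H$ from $u$ to $v$, put
\[\Delta_k(\sigma)=f(k^{-1}v)-f(k^{-1}u),\qquad\qquad\Phi(\sigma)=\sum_{k\in K\,:\,\sigma\cap kB\neq\varnothing}\Delta_k(\sigma).\]
The function $\Phi$ is $K$--invariant and changes sign when $\sigma$ is reversed. By (R3),
\begin{equation}\label{eq:miss}
|\Delta_k(\sigma)|\leq\theta\quad\text{whenever }\sigma\cap kB=\varnothing.
\end{equation}
By Lemma \ref{lem:dehn}(1), distinct balls $kB$ are more than $\ell$ apart. So a path of length $O(\ell)$ meets only $O(1)$ of them.

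Lift $\beta$ to a path in $H$ starting at $g^i$. The lift ends at $g^jk_0$ for some $k_0\in K$ of length $O(\ell)$. Lemma \ref{lem:dehn}(2) expresses $k_0$ as a product of $O(1)$ elements $uRu^{-1}$, where the words $u$ are geodesic of length $O(\ell)$. We form a closed geodesic polygon in $H$ out of three parts.

The first part is $\gamma$. If $\gamma$ meets $kB$ at a point $v$, then $d_{\Hb}(1,v)\leq s$. Since $\gamma$ is $\Hb$--geodesic and passes near $1$, we get $|v|\leq s+O(1)$, and hence $k=1$. The endpoints of $\gamma$ lie in $E$, outside $B$ and on opposite sides of $1$. Therefore $\Phi(\gamma)=2q$.

The second part goes from $g^j$ to $g^jk_0$ and has three sides, labeled $u$, $R$, and $u^{-1}$, for each factor of $k_0$. The third of these sides is the reverse of a $K$--translate of the first, so their values of $\Phi$ cancel. The middle side has runs of length $O(1)$. By (R3) and (R1), each $\Delta_k$ is $O(1)$ on it, and hence so is $\Phi$.

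For the third part, cut the reversed lift of $\beta$ into $O(1)$ subpaths of length at most $s$, and replace each by a geodesic. These geodesics miss every ball $kB$, so $\Phi$ vanishes on them.

Thus the sum of $\Phi$ over the sides of the polygon is $2q+O(1)$. On the other hand, for each $k$ the sum of $\Delta_k$ over all sides is zero. The polygon has $O(1)$ sides and meets $O(1)$ of the balls $kB$, so \eqref{eq:miss} shows that the sum of $\Phi$ is $O(1)$. Hence $q=O(1)$, which is false for large $\ell$.
\end{proof}

\subsection{The limit group has totally disconnected Morse boundary}

\begin{theorem}\label{thm:quotient}
Let $H_0$ be a non-cyclic torsion-free hyperbolic group, and let $1\neq g\in H_0$. Then $H_0$ has a torsion-free quotient $G$ in which $g$ is Morse, and whose Morse boundary is infinite and totally disconnected.
\end{theorem}

\begin{proof}
Choose a generator $s\in S$ that does not commute with $g$. Given $H_k$, apply Section \ref{sec:step} with $H=H_k$ and $M=k+1$. We obtain a constant $r_k$, a large integer $\ell_k$, a set $\cR_k$, and a torsion-free hyperbolic quotient $H_{k+1}$ in which $g$ is non-trivial. We take the $\ell_k$ strictly increasing, with $\ell_k\geq100r_k$ and $\ell_0\geq|[s,g]|$.

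Let $G$ be the direct limit of the groups $H_k$. It is torsion-free. Lemma \ref{lem:dehn}(1) gives
\begin{equation}\label{eq:inj}
\text{the kernel of }H_k\to G\text{ has no non-trivial element of length at most }700\ell_k.
\end{equation}
By Proposition \ref{prop:step}(3), each power of $g$ has the same length in $G$ and in every $H_k$. In particular, $i\mapsto g^i$ is a quasi-geodesic in $G$.

Let $Z_k$ be the set of geodesic rays from $1$ in $G$ whose labels do not follow $\cR_j$ for any $j\geq k$. This set is defined by forbidding subwords, so it is compact, and $Z_k\subseteq Z_{k+1}$. The theorem will follow from three claims.

\medskip
\noindent\textbf{Claim 1:} \emph{The element $g$ is Morse in $G$, and $\partial_MG$ is infinite.}

\smallskip
\noindent\textbf{Claim 2:} \emph{For every gauge $N$, there is $k$ such that $\cM_N\subseteq Z_k$.}

\smallskip
\noindent\textbf{Claim 3:} \emph{The quotient $C_k$ of $Z_k$ by the relation of finite Hausdorff distance in $G$ is compact, metrizable, and totally disconnected.}

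\medskip
Assume the claims. The inclusions $Z_k\subseteq Z_{k+1}$ induce continuous injections $C_k\to C_{k+1}$, which are embeddings by compactness. Let $\xi,\eta\in\partial_MG$ be distinct. By Claim 2 they lie in some $C_k$, and by Claim 3 there is a clopen set $U_k\subseteq C_k$ containing $\xi$ but not $\eta$. Disjoint closed subsets of a totally disconnected compact metrizable space are separated by a clopen set. So we can inductively choose clopen sets $U_{j+1}\subseteq C_{j+1}$ with $U_{j+1}\cap C_j=U_j$ for all $j\geq k$. Let $U=\partial_MG\cap\bigcup_jU_j$. By Claim 2, the preimage of $U$ in each $\cM_N$ is clopen. Thus $U$ is a clopen subset of $\partial_MG$ separating $\xi$ from $\eta$, as required.

\medskip
\noindent\textbf{Proof of Claim 1:} We check the hypothesis of Lemma \ref{lem:criterion}. Fix $M$, and let $\beta$ be a path in $G$ of length at most $MT$ from $g^i$ to $g^j$. For large $T$, there is $k$ with $\ell_k<2MT\leq\ell_{k+1}$ and $k+1\geq2M$. Since $|g^{j-i}|\leq MT$, statement \eqref{eq:inj} shows that $\beta$ lifts to a path from $g^i$ to $g^j$ in $H_{k+1}$. We have $T\geq\ell_k/(k+1)$, so by Proposition \ref{prop:step}(4) the lift passes within $T/(k+1)\leq T/M$ of each intermediate power of $g$. The same then holds for $\beta$. So $g$ is Morse.

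If $h\in G$ fixes $g^{+\infty}$, then $hg^p$ stays within bounded distance of $\langle g\rangle$ for $p\geq0$. By the pigeonhole principle, $h$ conjugates a non-trivial power of $g$ into $\langle g\rangle$. Suppose this happens for $h=s^{-1}g^ms$ with $m\neq0$. Then it already happens in some $H_k$. The maximal cyclic subgroup of $H_k$ containing $g$ is malnormal, so it contains $h$, and therefore $s$. This contradicts \eqref{eq:inj}, since $[s,g]\neq1$ in $H_0$. Hence the points $g^ms\cdot g^{+\infty}$ are pairwise distinct.

\medskip
\noindent\textbf{Proof of Claim 2:} Suppose an $N$--Morse geodesic in $G$ follows $\cR_j$, and write $\ell=\ell_j$ and $r=r_j$. We will show that $\ell\leq N(8011,2)$, which bounds $j$.

There are a subsegment $\sigma$ of the geodesic and a loop in $G$ labeled by a word $R\equiv VW$ in $\cR_j$, such that $\ell/2\leq|V|\leq2\ell$ and the endpoints of $\sigma$ are within $r$ of those of $V$. Here $999\ell\leq|R|\leq1001\ell$. If two vertices are at distance $d$ along the loop, then
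\begin{equation}\label{eq:loop}
\text{their distance in }G\text{ is at least }\min\{d,199\ell\}.
\end{equation}
Indeed, the shorter arc between them is geodesic in $H_j$ and has length at most $501\ell$. A path violating \eqref{eq:loop} would close it up to a word of length at most $700\ell$ that is trivial in $G$ but not in $H_j$, contrary to \eqref{eq:inj}.

Two vertices at distance $d'$ along $W$ are at distance at least $\min\{d',\ell/2\}$ along the loop. So $W$ is $2002$--efficient in $G$. Applying Lemma \ref{lem:concat} once at each endpoint of $\sigma$, we obtain an $8011$--efficient path with the same endpoints as $\sigma$. Since $|\sigma|\geq\ell/2-2r>2r$, the two modifications do not interfere, and each removes a subpath of length at most $4004r$ from an end of $W$. The new path therefore contains the middle vertex of $W$. By \eqref{eq:loop}, this vertex is at distance at least $199\ell$ from the endpoints of $V$. As $|\sigma|\leq3\ell$, it is at distance at least $\ell$ from $\sigma$. The Morse property gives $\ell\leq N(8011,2)$.

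\medskip
\noindent\textbf{Proof of Claim 3:} The label of a ray in $Z_k$ is geodesic in $H_k$, so taking endpoints defines a continuous map $Z_k\to\partial H_k$. Proposition \ref{prop:step}(2), applied for each $j\geq k$, shows that distances between points on rays in $Z_k$ are the same in $H_k$ as in $G$. So two such rays have the same endpoint in $\partial H_k$ exactly when they are at finite Hausdorff distance in $G$. Since $Z_k$ is compact, this identifies $C_k$ with a compact subset of $\partial H_k$. Each point of this subset is the endpoint of a ray that does not follow $\cR_k$. By Proposition \ref{prop:step}(1), it contains no connected set with more than one point.
\end{proof}

\section{Applying main results to splittings}\label{sec:applications}

\subsection{Kazhdan groups}

\begin{proof}[Proof of the Main Theorem]
Let $H_0$ be a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$. It is hyperbolic and has property (T) \cite{BHV}. Let $G$ be a quotient given by Theorem \ref{thm:quotient}, and let $G'\leq G$ have finite index. Property (T) passes to quotients and to finite index subgroups. So $G'$ does not split \cite{BHV} and has no codimension-one subgroup \cite{NR}. The Morse boundary of $G'$ is homeomorphic to that of $G$, and is therefore disconnected. A group with disconnected Morse boundary that does not split is not Morse accessible.
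\end{proof}

This group $G$ is not finitely presented. Otherwise it would equal some $H_k$, and an infinite hyperbolic group with totally disconnected boundary splits.

\subsection{A finitely presented group with no virtual splitting}

If we ask only about splittings, then a graph-wreath product in the sense of \cite{KM} gives a finitely presented counterexample.

\begin{theorem}\label{thm:fp}
There is a finitely presented group that has no proper finite index subgroup, does not split, and has non-empty disconnected Morse boundary.
\end{theorem}

\begin{proof}
Let $Q$ be Thompson's group $V$. It is finitely presented, infinite, and simple \cite{CFP}, and it fixes a point whenever it acts on a tree \cite{farley}. Let $\Gamma$ be its Cayley graph for a finite symmetric generating set $S$ with $1\notin S$. Let $P$ be the graph product over $\Gamma$ of copies $Q_q$ of $Q$, indexed by $q\in Q$. Letting $Q$ act by translation of the indices, we form
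\[G=P\rtimes Q=\big\langle Q,\,Q_1\ \big|\ [Q_1,sQ_1s^{-1}]=1\text{ for }s\in S\big\rangle.\]
This group is finitely presented, and we generate it by the copies of $S$ in $Q$ and $Q_1$. Being generated by two infinite simple groups, it has no proper finite index subgroup.

Suppose $G$ acts on a tree. Let $v$ be a point fixed by $Q$, let $F$ be the fixed subtree of $Q_1$, and let $u$ be the point of $F$ closest to $v$. For $s\in S$, the groups $Q_1$ and $sQ_1s^{-1}$ commute, so $F$ meets $sF$. A geodesic from $v$ to a point of $F\cap sF$ contains both $u$ and $su$, at the same distance from $v$. So $su=u$, and $G$ fixes $u$. Thus $G$ does not split.

Let $P_q$ be the subgroup of $P$ generated by the vertex groups in the closed star of $q$, and put $W=P_1$. Then $W$ is a direct product of two infinite finitely generated groups. Killing the other vertex groups defines a retraction $P\to W$. We extend it to a map $\pi\colon G\to W$ by $\pi(pq)=\pi(p)$ for $p\in P$ and $q\in Q$. This map is Lipschitz for the word metric of $W$, so $W$ is undistorted.

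Define $\chi\colon G\to Q_1$ as follows. If some reduced expression for $p$ begins with a syllable in $Q_1$, let $\chi(pq)$ be that syllable, and otherwise let $\chi(pq)=1$. By the normal form for graph products \cite{green}, this is well defined, and $\chi(ah)=a\chi(h)$ for $a\in Q_1$ and $h\in G$. Multiplying $p$ on the right by a syllable can change $\chi$ only if the syllable is in $Q_1$ and $p\in W$. Hence
\begin{equation}\label{eq:wall}
\chi\text{ is constant along every edge of }G\text{ that is not contained in }W.
\end{equation}

\noindent\textbf{Claim 1:} \emph{If $\partial_MG$ is non-empty, then it is disconnected.}

\smallskip
Suppose $\alpha\in\cM_N$ and $\alpha(t)$ is within $D$ of $w\in W$. Write $w=(w_1,w_2)$ in the product decomposition, ordered so that $|w_1|\geq|w_2|$. For a large integer $L$, choose $w'$ of length $L|w|$ in the second factor. The broken geodesic in $W$ through $(1,1)$, $(1,w')$, $(w_1,w')$, and $(w_1,w_2)$ is a quasi-geodesic in $G$ with constants depending only on $L$. We can fix $L$ so that, when $t\geq2D$, the point $(1,w')$ is at distance at least $2t$ from $1$ in $G$, and hence at least $t$ from $\alpha[0,t]$. Therefore $t$ is bounded in terms of $N$ and $D$.

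By \eqref{eq:wall}, the value $\chi(\alpha(t))$ is thus constant after a time depending only on $N$, and the eventual value is the same for rays at finite Hausdorff distance. So $\chi$ induces a continuous map from $\partial_MG$ to the discrete set $Q_1$. This map is $Q_1$--equivariant, so it is not constant. Claim 1 follows.

\medskip
\noindent\textbf{Claim 2:} \emph{The group $G$ has a Morse element.}

\smallskip
Choose $q\in Q$ at distance at least $3$ from $1$, so that the closed star of $1$ is disjoint from those of $q^{\pm1}$. Let $1\neq a\in Q_1$, write $a_{q'}$ for its copy in $Q_{q'}$, and put $g=a\,a_q$. The retraction of $P$ onto $Q_1*Q_q$ shows that $i\mapsto g^i$ is a quasi-geodesic. Put $g_{2i}=g^i$ and $g_{2i+1}=g^iaq$, and let $W_m=g_mW$.

Fix $m$, and write $g_m^{-1}g_{m+1}=aq'$, where $q'=q^{\pm1}$. For $m'>m$, the $P$--coordinate of a point of $g_m^{-1}W_{m'}$ is an alternating product $a\,a_{q'}\,a\cdots$ of $m'-m$ syllables, followed by an element of $P_{q'}$ if $m'-m$ is odd and of $P_1$ if it is even. For $m'<m$, the same holds with the alternating product $a_{q'}^{-1}a^{-1}\cdots$ of $m-m'$ syllables. So $\chi$ equals $a$ on $g_m^{-1}W_{m'}$ in the first case, and $1$ in the second. By \eqref{eq:wall}, every path from $W_{m'}$ to $W_{m''}$ with $m'<m<m''$ meets $W_m$.

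A path from $g^i$ to $g^j$ with $i<j$ therefore passes, in order, through points $u_m\in W_m$ for $2i\leq m\leq2j$. Since $\pi(g_m^{-1}u_m)=g_m^{-1}u_m$ and $\pi(g_m^{-1}u_{m+1})=a$, there are constants $c,c'>0$ such that
\[d(u_m,u_{m+1})\geq c\,d(u_m,g_m)-c'.\]
Suppose the path stays at distance more than $T/M$ from $g^t$, where $i\leq t\leq j$. The number of indices $m\in[2i,2j)$ with $d(g_m,g^t)\leq T/(2M)$ grows linearly in $T$, and for each of them $d(u_m,g_m)\geq T/(2M)$. For fixed $M$, the length of the path is thus at least quadratic in $T$. By Lemma \ref{lem:criterion}, $g$ is Morse.
\end{proof}

\end{document}
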